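\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\rmi}{\mathrm i}
\newcommand{\md}{\mathbf d}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{A Babylonian tower theorem for smooth manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed smooth manifold with the homotopy type of a complete
intersection of complex dimension at least three is diffeomorphic to that
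complete intersection if and only if it is an iterated hyperplane section of
such manifolds of arbitrarily large dimension.
In particular, no exotic free circle action on a homotopy sphere of dimension
at least seven can be suspended indefinitely in the smooth category.
Examples show that there is no bound on the number of possible suspensions in
terms of the dimension alone.
\end{abstract}
\maketitle

\section*{Introduction}

The Babylonian tower theorem is a classical rigidity statement of projective
geometry. If a smooth subvariety of projective space is a hyperplane section of
a smooth variety, which is again such a section, and so on without end, then it
is a complete intersection \cite{BV,Ba,Fl}.

Hyperplane sections also make sense in topology, as submanifolds dual to a class
in $H^2$. In the piecewise linear category there is no rigidity of this kind.
Given a PL manifold homotopy equivalent to $\CP^n$, $n\ge3$, take the disk bundle
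of its Hopf bundle and cone off the boundary sphere. The result, called the
\emph{suspension}, is a homotopy $\CP^{n+1}$ which has the given manifold as a
hyperplane section, and the process can be repeated forever
\cite{Su}, \cite[Sec.~14C]{Wa}. In the smooth category each step meets an
obstruction, because the boundary may be an exotic sphere. The problem is to
decide which manifolds pass all of these infinitely many obstructions. We solve
it here, for projective spaces and for all other complete intersections.

Fix a multidegree $\md=(d_1,\dots,d_r)$ and let $V_k\subset\CP^{k+r}$ be a
nonsingular complete intersection of multidegree $\md$ and complex dimension $k$.
We allow $r=0$, in which case $V_k=\CP^k$. A \emph{tower of height $K$} over $X$ is a
chain of closed smooth manifolds and smooth embeddings
$$
X=X_n\subset X_{n+1}\subset\dots\subset X_K
$$
in which every $X_k$ is homotopy equivalent to $V_k$ and, for $k<K$, is
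Poincar\'e dual to a generator of $H^2(X_{k+1};\Z)$. We call $X$
\emph{infinitely extendable} if there are towers of every height over $X$.
Neither the towers nor the homotopy equivalences have to be compatible with one
another. From Theorems~\ref{thm:Pont} and \ref{thm:Diffeo} we obtain the

\begin{maintheorem}
Let $n\ge3$ and let $X$ be a closed smooth manifold homotopy equivalent to the
complete intersection $V_n$. Then $X$ is infinitely extendable if and only if
$X$ is diffeomorphic to $V_n$.
\end{maintheorem}

For $r=0$ this is a statement about transformation groups. A free smooth circle
action on a homotopy sphere of dimension at least $7$ which can be extended
arbitrarily often, two dimensions at a time, is smoothly equivalent to the Hopf
action (Corollary~\ref{cor:action}). Moreover, all sufficiently high suspensions
of an exotic PL projective space are nonsmoothable (Corollary~\ref{cor:PL}).

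Exotic free circle actions are abundant. Infinitely many were found in dimension
$7$ by Montgomery and Yang \cite{MY} and in higher dimensions by Hsiang
\cite{Hs}. The obstructions to suspending them have been computed in low
dimensions, see \cite{MY} and Brumfiel's work \cite{Br}. Conrad \cite{Co}
describes the obstructions in a related inductive construction and evaluates the
primary ones. Recent results on smooth homotopy projective spaces include
\cite{KM,Ka,HKX}. To our knowledge the infinitely extendable ones had not been
determined for any $n$. No computation in a bounded range of dimensions can do
this, since for all $n\ge3$ and $K\ge n$ there is an exotic $\CP^n$ carrying a tower
of height $K$ (Theorem~\ref{thm:example}). The classification of complete
intersections among themselves \cite{LW,Kr,CN} is a different question; our $X$ is
not assumed to be complex, and no condition is put on its tangent bundle.

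The proof treats all obstructions at once. The signatures in a tower are known
in advance, and they determine the $L$-classes of its members as a rational
function of $\tanh x$. The corresponding Pontryagin classes form a power series
which must have integer coefficients. Integrality of characteristic classes is
the oldest smoothing obstruction, and integrality conditions also occur in
\cite{BV}. The new point is that this series has a meromorphic continuation to
the complex plane. A theorem of Borel then makes it a rational function, which
can be identified. This takes care of the rational invariants. The remaining
invariant is a torsion class in a bordism group. The inverse limit of these
bordism groups is computed by a Tate spectrum of the circle, and the Segal
conjecture shows that no torsion class survives. We conclude with the surgery
theorems of Kreck \cite{Kr} and Nagy \cite{Na}.

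Section~\ref{sec:setup} fixes conventions. In Section~\ref{sec:sign} we express
the Pontryagin classes of a tower in terms of signatures.
Section~\ref{sec:rational} contains the rationality theorem and the proof that
these classes are standard. The bordism class is treated in
Section~\ref{sec:bordism}, using a computation in equivariant stable homotopy
theory which is deferred to Appendix~\ref{app:Tate}. The Main Theorem is proved
in Section~\ref{sec:diffeo}. In Section~\ref{sec:example} we construct exotic
towers of any finite height. Section~\ref{sec:remarks} gives a version for
submanifolds of projective space.

\section{Setup and notation}\label{sec:setup}

Manifolds are smooth and closed unless we say otherwise. Let $H$ be the
hyperplane bundle over $\CP^\infty$, let $H^q$ be its $q$-th tensor power, and put
$x=c_1(H)$. If $Y$ is a space with a chosen class in $H^2(Y;\Z)$, we denote this
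class by $x$ as well and its classifying map by $g:Y\to\CP^\infty$. If $Y$ is an
oriented $2k$-manifold, its \emph{degree} is $\langle x^k,[Y]\rangle$. A
\emph{hyperplane section} of $Y$ is an oriented submanifold of codimension two
which is Poincar\'e dual to $x$. Equivalently, it is the zero set of a
transversal section of $g^*H$. It has the same degree as $Y$.

\subsection{Complete intersections}

Put $d=d_1\cdots d_r$ and
$$
E=H^{d_1}\oplus\dots\oplus H^{d_r},\qquad \nu_k=E-(k+r+1)H .
$$
We recall some standard facts, see \cite[Sec.~2]{Kr}. The manifold $V_k$ has
degree $d$ and stable normal bundle $g^*\nu_k$, and $g:V_k\to\CP^\infty$ is
$k$-connected. Up to a diffeomorphism preserving $x$ and the orientation, $V_k$
does not depend on the defining equations. Choosing real equations, we see that
$V_k$ has a self-diffeomorphism which sends $x$ to $-x$.

Let $Y$ be homotopy equivalent to $V_k$, $k\ge3$. Choose a generator $x$ of
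$H^2(Y;\Z)\cong\Z$ and orient $Y$ so that its degree is $d$. By the previous
remark there is an orientation preserving homotopy equivalence
\begin{equation}\label{eq:h}
h:Y\to V_k\qquad\text{with}\qquad h^*x=x .
\end{equation}
Hence $\sign Y=\sign V_k$, where the signature is $0$ for odd $k$. Moreover
$g:Y\to\CP^\infty$ is $k$-connected, so $H^*(Y;\Z)$ agrees with $\Z[x]$ in
degrees less than $k$.

From now on $n\ge3$ and $X$ is homotopy equivalent to $V_n$. Given a tower over
$X$, we choose $x$ and the orientation on $X_K$ as above and orient the other
$X_k$ as hyperplane sections. Then all $X_k$ have degree $d$, and therefore $x$
restricts to a generator of each $H^2(X_k;\Z)$. We pick its sign so that it
restricts to the chosen generator on $X$.

\subsection{The $L$-sequence}

Let $G$ be the multiplicative group $1+x^2\Q[[x^2]]$. For $P\in G$ define numbers
$m_j$, and universal constants $c_j$, by
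\begin{equation}\label{eq:mj}
\log P=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,m_j\,x^{2j},\qquad
\log\frac{x}{\tanh x}=\sum_{j\ge1}c_j\,x^{2j}.
\end{equation}
Hirzebruch's multiplicative sequence \cite{Hi}, which converts a total Pontryagin
class into the total $L$-class, acts on $G$ by
\begin{equation}\label{eq:LP}
\LL(P)=\exp\Big(\sum_{j\ge1}c_j\,m_j\,x^{2j}\Big).
\end{equation}
In particular $\LL(1+\lambda^2x^2)=\lambda x/\tanh\lambda x$. No $c_j$ vanishes,
see \eqref{eq:cot} below. Thus $\LL$ is an automorphism of $G$, and two series
agree up to a given order if and only if their images do. Throughout we
abbreviate
$$
t=\tanh x .
$$

\section{Signatures of hyperplane sections}\label{sec:sign}

Let $Y$ be an oriented $2K$-manifold with a class $x$. Its virtual signatures in
the sense of \cite{Hi} are
$$
\sigma_j(Y)=\langle L(Y)\,t^{K-j},[Y]\rangle,\qquad 0\le j\le K .
$$
By the signature theorem $\sigma_K(Y)=\sign Y$. If $Y'$ is a hyperplane section,
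then $L(Y')$ is the restriction of $L(Y)\,t/x$. Hence
$\sigma_j(Y')=\sigma_j(Y)$ for $j<K$.

\begin{lem}\label{lem:L}
Suppose that $Y$ has degree $d$ and that $g:Y\to\CP^\infty$ is $K$-connected.
Then, in cohomological degrees less than $K$,
$$
L(Y)=\Big(\frac xt\Big)^{K+1}\cdot\frac{1-t^2}{d}\sum_{j=0}^K\sigma_j(Y)\,t^j .
$$
\end{lem}

\begin{proof}
Write $L(Y)(t/x)^{K+1}=A(x)+B$, where $A$ is a polynomial and $B$ is a sum of
classes of degree at least $K$. If $2j<K$, then $Bx^{K-j}=0$. Using
$dt=(1-t^2)\,dx$ we find
$$
\sigma_j(Y)=\Big\langle A(x)\,x^{K-j}\Big(\frac xt\Big)^{j+1},[Y]\Big\rangle
=d\cdot\Res_{x=0}\frac{A\,dx}{t^{j+1}}
=d\cdot\Res_{t=0}\frac{A}{1-t^2}\,\frac{dt}{t^{j+1}} .
$$
So $\sigma_j(Y)/d$ is the coefficient of $t^j$ in $A/(1-t^2)$ whenever $2j<K$.
This is the assertion.
\end{proof}

For the complete intersection we have $L(V_K)=(x/t)^{K+1}\Lambda_0$ and
$p(V_K)=(1+x^2)^{K+1}P_0$, where
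$$
\Lambda_0=\prod_{i=1}^r\frac{\tanh d_ix}{d_i\tanh x},\qquad
P_0=\prod_{i=1}^r\frac{1+x^2}{1+d_i^2x^2}.
$$
Note that $\sigma_j(V_K)=\sign V_j$. To the manifold $X$ we associate the series
\begin{equation}\label{eq:Lambda}
\Lambda_X=\Lambda_0+\frac{1-t^2}{d}\sum_{j<n}\big(\sigma_j(X)-\sign V_j\big)\,t^j,
\qquad P_X=\LL^{-1}(\Lambda_X).
\end{equation}
Only even $j\ge2$ contribute to the sum, so $\Lambda_X$ does lie in $G$. It is a
rational function of $t$.

\begin{lem}\label{lem:p}
For every tower of height $K$ over $X$ we have $p(X_K)=(1+x^2)^{K+1}P_X$ in
cohomological degrees less than $K$.
\end{lem}

\begin{proof}
For $j<n$ we have $\sigma_j(X_K)=\sigma_j(X)$, and for $n\le j\le K$ we have
$\sigma_j(X_K)=\sign X_j=\sign V_j$. Apply Lemma~\ref{lem:L} to $X_K$ and to $V_K$
and subtract. This gives $L(X_K)=(x/t)^{K+1}\Lambda_X$ in degrees less than $K$.
Now apply $\LL^{-1}$.
\end{proof}

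\begin{cor}\label{cor:integral}
Let $s$ be the number of even entries of $\md$. If $X$ is infinitely extendable,
then
$$
P_X\in\Z[[x^2]]\qquad\text{and}\qquad P_X\equiv(1+x^2)^s \pmod 2 .
$$
\end{cor}

\begin{proof}
The class $p(X_K)$ is integral and $1+x^2$ is a unit of $\Z[[x^2]]$. Since $K$ is
arbitrary, $P_X$ has integer coefficients. The reduction of $p_j$ modulo $2$ is
$w_{2j}^2$, and Stiefel--Whitney classes are preserved by the homotopy
equivalence \eqref{eq:h}. Hence $P_X\equiv P_0\equiv(1+x^2)^s$ modulo $2$.
\end{proof}

\section{A rationality theorem}\label{sec:rational}

We use two classical results on power series $W\in\Z[[y]]$. By Borel's theorem
\cite{Bo}, if $W$ is the Taylor series of a function which is meromorphic in a
disk $|y|<R$ with $R>1$, then $W$ is rational. By Fatou's lemma \cite{Fa}, if $W$
is rational, then $W=A/B$ with coprime $A,B\in\Z[y]$ and $B(0)=1$.

\begin{theorem}\label{thm:rational}
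Let $P\in1+x^2\Z[[x^2]]$. Suppose that $\LL(P)$ is the Taylor series of a
meromorphic function on $\C$ with period $\pi\rmi$. Then
$$
P=\prod_{\lambda=1}^\infty(1+\lambda^2x^2)^{e_\lambda}
$$
with integers $e_\lambda$, all but finitely many of which vanish.
\end{theorem}

\begin{proof}
Put $W(y)=P(\rmi y)$ and $F(y)=\LL(P)(\pi\rmi y/2)$. Then $W$ is an even power
series with integer coefficients, $F$ is meromorphic on $\C$ with period $2$, and
$W(0)=F(0)=1$.

\emph{Step 1: $W$ is rational.}
For $x=\pi\rmi y/2$ the product expansions of sine and cosine give, for $|y|<1$,
\begin{equation}\label{eq:cot}
\frac{x}{\tanh x}=\frac{\pi y}{2}\cot\frac{\pi y}{2}
=\prod_{l\ge1}\Big(1-\frac{y^2}{l^2}\Big)^{(-1)^{l+1}}
=\exp\Big(-\sum_{j\ge1}\eta_j\frac{y^{2j}}{j}\Big),
\end{equation}
where $\eta_j=\sum_{l\ge1}(-1)^{l+1}l^{-2j}\in[\frac34,1]$. By \eqref{eq:mj} and
\eqref{eq:LP},
$$
\log W=-\sum_{j\ge1}m_j\frac{y^{2j}}j,\qquad
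\log F=-\sum_{j\ge1}\eta_j\,m_j\frac{y^{2j}}j .
$$
The second series converges near $0$, hence so does the first. Inserting the
definition of $\eta_j$ and interchanging the absolutely convergent sums, we get
near $y=0$
\begin{equation}\label{eq:product}
F(y)=\prod_{l\ge1}W(y/l)^{(-1)^{l+1}},\qquad\text{that is,}\qquad
W(y)=F(y)\prod_{l\ge2}W(y/l)^{(-1)^{l}} .
\end{equation}
Suppose that $W$ extends meromorphically to $|y|<R$. Then every factor of the last
product is meromorphic for $|y|<2R$. Since $W(y/l)=1+O(l^{-2})$ uniformly on this
disk as $l\to\infty$, the product is meromorphic there too. So $W$ extends to
$|y|<2R$, and by iteration to all of $\C$. Equation \eqref{eq:product} remains
valid on $\C$.

By Borel's theorem $W$ is rational. By Fatou's lemma $W=A/B$ with $A,B\in\Z[y]$ and
$A(0)=B(0)=1$. Let $S$ be the finite set of zeros and poles of $W$. Then $1/y$ is
an algebraic integer for each $y\in S$.

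\emph{Step 2: $S\subset\Q$.}
From \eqref{eq:product} we have for every $y\in\C$
\begin{equation}\label{eq:ord}
\ord_yF=\sum_{l\ge1}(-1)^{l+1}\ord_{y/l}W .
\end{equation}
Suppose that $S\setminus\Q$ is not empty and let $y_0$ be an element of least
modulus in this set. Then $y_0/l\notin S$ for $l\ge2$, so
$\ord_{y_0}F=\ord_{y_0}W\ne0$. By periodicity $F$ has a zero or a pole at
$y_0+2a$ for all $a\in\Z$. By \eqref{eq:ord} each of these points is a positive
integer multiple of an element of $S$. As $S$ is finite, there are integers
$a\ne b$ and a rational number $c$ with $y_0+2a=c\,(y_0+2b)$. Then $c\neq1$ and
$y_0\in\Q$, a contradiction.

Thus $1/y$ is a rational algebraic integer for each $y\in S$, and so it lies in
$\Z$. Since $W$ is even and $W(0)=1$, it is a finite product
$\prod_\lambda(1-\lambda^2y^2)^{e_\lambda}$.
\end{proof}

\begin{theorem}\label{thm:Pont}
If $X$ is infinitely extendable, then $P_X=P_0$.
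\end{theorem}

\begin{proof}
Being a rational function of $\tanh x$, the series $\Lambda_X$ defines a
meromorphic function with period $\pi\rmi$. Corollary~\ref{cor:integral} and
Theorem~\ref{thm:rational} give
$$
P_X=\prod_\lambda(1+\lambda^2x^2)^{e_\lambda},\qquad
\Lambda_X=\prod_\lambda\Big(\frac{\lambda x}{\tanh\lambda x}\Big)^{e_\lambda}.
$$
Let $e'$ and $e''$ be the sums of the $e_\lambda$ over the odd and the even
$\lambda$, respectively. Modulo $2$ we have $P_X\equiv(1+x^2)^{e'}$. The unit
$1+x^2$ has infinite order in $(\Z/2)[[x]]$, so $e'=s$ by
Corollary~\ref{cor:integral}.

At $x=\pi\rmi$ each function $\lambda x/\tanh\lambda x$ has a simple pole, whereas
$\Lambda_X(\pi\rmi)=\Lambda_X(0)=1$. Hence $e'+e''=0$. At $x=\pi\rmi/2$ the function
$\lambda x/\tanh\lambda x$ has a simple zero if $\lambda$ is odd and a simple pole
if $\lambda$ is even. Therefore
$$
\ord_{\pi\rmi/2}\Lambda_X=e'-e''=2s\ge0 .
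$$
By its definition $\Lambda_0$ also has order $2s$ at this point. So
$\Lambda_X-\Lambda_0$ is holomorphic at $\pi\rmi/2$, which is a pole of $t$. On the
other hand, by \eqref{eq:Lambda} this difference is a polynomial in $t$ divisible
by $1-t^2$. It must be constant, hence zero.
\end{proof}

\section{The normal bordism class}\label{sec:bordism}

Let $\Omega_k$ be the bordism group of $2k$-manifolds $Y$ equipped with a map
$g:Y\to\CP^\infty$ and an isomorphism of the stable normal bundle with $g^*\nu_k$.
Such a structure orients $Y$, and the degree is a homomorphism
$\deg:\Omega_k\to\Z$. Since $\nu_{k+1}+H=\nu_k$, passing to a hyperplane section
defines a degree preserving homomorphism
\begin{equation}\label{eq:Smith}
\Omega_{k+1}\to\Omega_k .
\end{equation}
The virtual bundle $\nu_k$ has real rank $-2k-2$. The Pontryagin--Thom
construction therefore gives
\begin{equation}\label{eq:PT}
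\Omega_k=\pi_{-2}\big((\CP^\infty)^{E-(k+r+1)H}\big),
\end{equation}
where the Thom spectrum has its bottom cell in dimension $-2k-2$. Under this
isomorphism \eqref{eq:Smith} is induced by the zero section of $H$ and the degree is
the Hurewicz map. By Serre's finiteness theorem $\Omega_k$ is finitely generated
and $N_k=\ker(\deg)\subset\Omega_k$ is finite.

\begin{theorem}\label{thm:bordism}
There is an even number $M\ge n$, depending only on $n$ and $\md$, such that any two
elements of $\Omega_M$ of equal degree have the same image in $\Omega_n$.
\end{theorem}

\begin{proof}
Let $p$ be a prime and $\Z_p$ the ring of $p$-adic integers. By
Theorem~\ref{thm:cyclic} the $\Z_p$-module $\varprojlim_k(\Omega_k\otimes\Z_p)$ is
cyclic. The elements of degree $d$ in $\Omega_k$ form a finite set, which contains
the class of $V_k$. An inverse limit of nonempty finite sets is nonempty, so
$$
\deg:\varprojlim_k(\Omega_k\otimes\Z_p)\to\Z_p
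$$
is not zero. A nonzero homomorphism from a cyclic $\Z_p$-module to $\Z_p$ is
injective. Hence $\varprojlim_k(N_k\otimes\Z_p)=0$ for all $p$, which means
$\varprojlim_kN_k=0$.

If an element of $N_n$ had preimages in all $N_k$, these would form an inverse
system of nonempty finite sets, and the element would lift to $\varprojlim_kN_k$.
So no nonzero element of $N_n$ has this property. As $N_n$ is finite, the map
$N_M\to N_n$ vanishes for all large $M$.
\end{proof}

\section{The diffeomorphism type}\label{sec:diffeo}

Let $B$ be the product of $\CP^\infty$ with the $n$-connected cover of $BO$. It maps
to $BO$ by the Whitney sum of $\nu_n$ and the universal bundle. This is the normal
$(n-1)$-type of $V_n$, see \cite[Prop.~3]{Kr}. A \emph{normal $(n-1)$-smoothing}
of a $2n$-manifold $Y$ is an $n$-connected lift $Y\to B$ of its stable normal
bundle. Let $Y_0$ and $Y_1$ have bordant normal $(n-1)$-smoothings in $B$, where
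$n\ge3$. We need the following results.
\begin{enumerate}
\item[(S1)] If $n$ is odd and $\chi(Y_0)=\chi(Y_1)$, then $Y_0$ and $Y_1$ are
diffeomorphic \cite[Thm.~D]{Kr}.
\item[(S2)] Let $n$ be even. If there is an isomorphism $H_n(Y_0)\to H_n(Y_1)$ which
preserves the intersection forms and commutes with the maps to $H_n(B)$, then
$Y_0$ and $Y_1$ are diffeomorphic \cite[Thm.~1.1]{Na}.
\end{enumerate}
Nagy's theorem requires $H_n(B)$ to be free. This holds here because
$H_n(B)=H_n(\CP^\infty)$.

\begin{lem}\label{lem:normal}
Suppose $P_X=P_0$. Let $M\ge n$ be even and consider a tower of height $K=2M+1$ over
$X$. Then the stable normal bundle of $X_M$ is isomorphic to $g^*\nu_M$.
\end{lem}

\begin{proof}
Let $\zeta\in\widetilde{KO}(X_K)$ be the difference of the stable normal bundle of
$X_K$ and $g^*\nu_K$. By Lemma~\ref{lem:p} its Pontryagin classes vanish in
positive degrees less than $K$.

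Since $g:X_K\to\CP^\infty$ is $K$-connected, maps from a complex of dimension less
than $K$ to $X_K$ are classified by the pullback of $x$. So there is a map
$f:\CP^M\to X_K$ with $f^*x=x$. The classifying map of $x$ on $X_M$ can be deformed
into $\CP^M$, and hence the inclusion $X_M\subset X_K$ factors through $f$ up to
homotopy.

All Pontryagin classes of $f^*\zeta$ vanish, so $f^*\zeta$ is a torsion element.
For even $M$ the group $\widetilde{KO}(\CP^M)$ is torsion free
\cite[Thm.~3.9]{Sa}. Thus $\zeta$ vanishes on $X_M$. The normal bundle of $X_M$ in
$X_K$ is $(K-M)g^*H$, and $\nu_K+(K-M)H=\nu_M$.
\end{proof}

\begin{theorem}\label{thm:Diffeo}
Let $M$ be as in Theorem~\ref{thm:bordism}. If $P_X=P_0$ and there is a tower of
height $2M+1$ over $X$, then $X$ is diffeomorphic to $V_n$.
\end{theorem}

\begin{proof}
Choose the isomorphism in Lemma~\ref{lem:normal} to be compatible with the
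orientation. Then $X_M$ and $V_M$ define elements of $\Omega_M$ of degree $d$. By
Theorem~\ref{thm:bordism} their iterated hyperplane sections $X$ and $V_n$, with
the induced structures, define the same element of $\Omega_n$. Both map to
$\CP^\infty$ by $n$-connected maps. Composing with the inclusion
$\CP^\infty\to B$ we obtain bordant normal $(n-1)$-smoothings.

The homotopy equivalence $h:X\to V_n$ from \eqref{eq:h} shows that the Euler
characteristics agree. It also induces an isometry of the intersection forms which
commutes with the maps to $H_n(\CP^\infty)$. Now apply (S1) if $n$ is odd and (S2)
if $n$ is even.
\end{proof}

Theorems~\ref{thm:Pont} and \ref{thm:Diffeo} show that an infinitely extendable $X$
is diffeomorphic to $V_n$. Conversely, generic linear sections of $V_K$ form a
tower of height $K$ over $V_n$. This proves the Main Theorem.

\begin{cor}\label{cor:action}
Let the circle act freely and smoothly on a homotopy sphere $\Sigma^{2n+1}$,
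$n\ge3$. Suppose that for every $K$ there is a chain of equivariant smooth
embeddings
$$
\Sigma^{2n+1}\subset\Sigma^{2n+3}\subset\dots\subset\Sigma^{2K+1}
$$
of homotopy spheres with free smooth circle actions. Then $\Sigma^{2n+1}$ is
equivariantly diffeomorphic to the standard sphere with the Hopf action.
\end{cor}

\begin{proof}
The orbit space $X_k$ of $\Sigma^{2k+1}$ is homotopy equivalent to $\CP^k$, and its
cohomology is generated by the Euler class $x$ of the action. Since
$\langle x^k,[X_k]\rangle=\pm1$, the submanifold $X_k\subset X_{k+1}$ is dual to
$\pm x$. By the Main Theorem there is a diffeomorphism $X_n\to\CP^n$. After
composing with complex conjugation if necessary, it preserves the Euler class.
It then lifts to the principal circle bundles.
\end{proof}

\section{An example}\label{sec:example}

In this section $r=0$. We construct exotic projective spaces which carry towers of
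a prescribed finite height. We use simply connected surgery as presented in
\cite{Wa}.

\begin{lem}\label{lem:surgery}
Let $\alpha\in[\CP^K,G/O]$ be a normal invariant whose restriction to $\CP^k$ has
vanishing surgery obstruction for $n\le k\le K$. Then there is a tower
$X_n\subset\dots\subset X_K$ with homotopy equivalences $X_k\to\CP^k$ whose normal
invariants are the restrictions of $\alpha$.
\end{lem}

\begin{proof}
Surgery provides the homotopy equivalences $f_k:X_k\to\CP^k$. Let $D$ be the
complement of an open disk in $\CP^{k+1}$, which we regard as the disk bundle of
$H$ over $\CP^k$. The disk bundle of $f_k^*H$ and the complement of an open disk in
$X_{k+1}$ both map to $(D,\partial D)$ by homotopy equivalences of pairs. Both have
normal invariant $\alpha|_D$. As $D$ and $\partial D$ are simply connected, the two
manifolds are diffeomorphic by the $\pi$-$\pi$ theorem \cite[Thm.~3.3]{Wa} and the
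$h$-cobordism theorem. The zero section gives the embedding $X_k\subset X_{k+1}$.
\end{proof}

\begin{theorem}\label{thm:example}
For all $K\ge n\ge3$ there is a smooth manifold $X$, homotopy equivalent to $\CP^n$
and with $p_1(X)\ne(n+1)x^2$, which carries a tower of height $K$.
\end{theorem}

\begin{proof}
The set $[\CP^K,G/O]$ is a finitely generated abelian group under Whitney sum. The
normal map defined by $\alpha$ pulls $T\CP^K+\xi_\alpha$ back to the stable tangent
bundle of its source, where $\xi_\alpha\in\widetilde{KO}(\CP^K)$ is additive in
$\alpha$. Let $\Gamma$ be the subgroup of those $\alpha$ which induce zero in
reduced homology modulo $2$. It has finite index, because $\alpha\mapsto\alpha_*$ is
a homomorphism to the finite group of coalgebra maps
$H_*(\CP^K;\Z/2)\to H_*(G/O;\Z/2)$. Since $G/O\to BSO$ is a rational equivalence,
the homomorphism $\alpha\mapsto\log L(\xi_\alpha)$ maps $\Gamma$ onto a lattice of
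full rank in $\bigoplus_{j\ge1}H^{4j}(\CP^K;\Q)$.

The coefficients of $\log(1+a\,t^2(1-t^2))$, as a series in $x$, are rational
polynomials in $a$ without constant term. For a sufficiently divisible integer
$a\ne0$ we therefore find $\alpha\in\Gamma$ with
$$
L(\xi_\alpha)=1+a\,t^2(1-t^2).
$$
By the residue computation in Lemma~\ref{lem:L}, the signature of the preimage of
$\CP^k$ is the coefficient of $t^k$ in
$$
\frac{L(\xi_\alpha)}{1-t^2}=\frac1{1-t^2}+a\,t^2 .
$$
So the surgery obstruction vanishes for even $k\ge4$. For odd $k$, Sullivan's
formula \cite[Sec.~13B]{Wa} expresses the obstruction as a characteristic number
which is linear in the pullbacks under $\alpha$ of certain classes in
$\widetilde H^*(G/O;\Z/2)$. It vanishes because $\alpha\in\Gamma$.
Lemma~\ref{lem:surgery} now gives the tower, and $p_1(X_n)=(n+1+3a)x^2$.
\end{proof}

\begin{rem}
For these manifolds $\Lambda_X=1+a\,t^2(1-t^2)$ and
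$$
P_X=1+3a\,x^2+\frac{3a(3a-25)}{7}\,x^4+\cdots .
$$
Any finite number of coefficients can be made integral by a choice of $a\neq0$.
By the proof of Theorem~\ref{thm:Pont}, the conditions of
Corollary~\ref{cor:integral} hold to all orders only for $a=0$.
\end{rem}

Lemma~\ref{lem:surgery} also yields the piecewise linear form of the Main Theorem.

\begin{cor}\label{cor:PL}
Let $Y$ be a closed PL manifold which is homotopy equivalent, but not PL
homeomorphic, to $\CP^n$, $n\ge3$. Then only finitely many of its iterated
suspensions are smoothable.
\end{cor}

\begin{proof}
A smoothing of the $(K-n)$-fold suspension has a normal invariant
$\alpha\in[\CP^K,G/O]$. The intermediate suspensions are the transversal preimages
of the $\CP^k$, so the surgery obstructions vanish for $n\le k\le K$.
Lemma~\ref{lem:surgery} gives a tower of height $K$ over a smooth manifold $X_n$
with the same PL normal invariant as $Y$. Then $X_n$ is PL homeomorphic to $Y$, see
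\cite[Sec.~14C]{Wa}. Up to diffeomorphism $Y$ has only finitely many smoothings.
If infinitely many $K$ occurred, one of these smoothings would be infinitely
extendable, hence diffeomorphic to $\CP^n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The algebraic tower theorem concerns subvarieties of fixed codimension and makes
no assumption on the homotopy type. Theorem~\ref{thm:bordism} gives a smooth
counterpart of this form too. One has to allow for connected sums with
$S^k\times S^k$, which can be performed inside projective space.

\begin{theorem}\label{thm:embedded}
Let $X_k\subset\CP^{k+r}$, $k\ge n\ge3$, be closed oriented smooth submanifolds of
real dimension $2k$ and degree $d>0$. Suppose that $X_{k+1}$ meets $\CP^{k+r}$
transversally in $X_k$ and that $X_k\to\CP^\infty$ is $k$-connected, for all $k$.
Then there is a multidegree $\md=(d_1,\dots,d_r)$ with product $d$ such that for each
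$k$ the manifolds $X_k\,\#\,a(S^k\times S^k)$ and $V_k\,\#\,b(S^k\times S^k)$ are
diffeomorphic for some $a,b\ge0$.
\end{theorem}

\begin{proof}
The normal bundles fit together to an oriented vector bundle of rank $2r$ over
$\bigcup_kX_k\simeq\CP^\infty$. Every map from the classifying space of a torus to
$BSO(2r)$ is homotopic to one induced by a homomorphism \cite{No}. So this bundle
is $H^{d_1}\oplus\dots\oplus H^{d_r}$ with integers $d_i$. Its Euler class is the
restriction of the dual class $d\,x^r$, whence $d_1\cdots d_r=d$. The signs of the
$d_i$ do not affect the real bundle, and we take them to be positive. Thus each
$X_M$ defines an element of degree $d$ in $\Omega_M$. As in the proof of
Theorem~\ref{thm:Diffeo}, it follows that $X_k$ and $V_k$ have bordant normal
$(k-1)$-smoothings. Such manifolds become diffeomorphic after connected sum with
suitable numbers of copies of $S^k\times S^k$, see \cite[Thm.~C and Cor.~3]{Kr}.
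\end{proof}

The proof of the Main Theorem shows that the height of a tower over an exotic $X$
is bounded in terms of $n$, $\md$ and the finitely many integers $\sigma_j(X)$.
If $P_X\ne P_0$, a bound is found by expanding $P_X$ until one of the conditions in
Corollary~\ref{cor:integral} fails. If $P_X=P_0$, it is given by
Theorem~\ref{thm:Diffeo}. We have no closed formula for either bound. We also make
no claim for $n=2$, where the surgery arguments do not produce diffeomorphisms.

\appendix
\section{Tate spectra of representation spheres}\label{app:Tate}

Let $\T$ be the circle group. We regard $H$ and $E$ as representations of $\T$. For
a virtual representation $U$, the homotopy orbit spectrum $(S^U)_{h\T}$ is the Thom
spectrum $(\CP^\infty)^U$. Fix a prime $p$ and let $C_a\subset\T$ be the subgroup of
order $p^a$. For a closed subgroup $C\subset\T$ we write $\tau_C(U)$ for the
$p$-completion of the Tate spectrum $(S^U)^{tC}$. We use three known facts.
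\begin{enumerate}
\item[(T1)] There is an equivalence
$\tau_\T(U)\simeq\holim_m\big(\Sigma^2(S^{U-mH})_{h\T}\big)^\wedge_p$, natural for
equivariant maps of the spheres $S^U$. The limit is taken along the inclusion
$S^0\to S^H$. See \cite[Thm.~16.1]{GM}.
\item[(T2)] For finite $C$, the Tate spectrum with respect to $\T$ of the function
spectrum $F(\T/C_+,S^U)$ is $(S^U)^{tC}$. This holds because the Tate construction
commutes with restriction to subgroups, see \cite[Sec.~3]{GM}.
\item[(T3)] For $C=C_a$ the natural map
$\pi_*^{C}(S^{E\oplus\infty H})\otimes\Z_p\to\pi_*\tau_{C}(E)$ is an isomorphism of
degreewise finitely generated $\Z_p$-modules. Here $\pi_*^C$ is equivariant stable
homotopy and $S^{\infty H}$ is a model for $\widetilde EC$. This is the Segal
conjecture \cite{Ca,Ra} for the finite $C$-complex $S^E$.
\end{enumerate}
For $E=0$ the following result is contained in Ravenel's computation \cite{Ra}.

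\begin{theorem}\label{thm:cyclic}
The $\Z_p$-module $\varprojlim_k(\Omega_k\otimes\Z_p)$ is cyclic.
\end{theorem}

\begin{proof}
Finitely generated $\Z_p$-modules are compact, so inverse limits of such modules are
exact and no $\varprojlim^1$-terms occur. By \eqref{eq:PT} and (T1), the module in
question is $\pi_0\tau_\T(E)$.

We first pass to finite subgroups. The unit circle in $H^{p^a}$ is $\T/C_a$. Hence
there are cofiber sequences
$$
(\T/C_a)_+\to S^0\to S^{H^{p^a}} .
$$
The projections $\T/C_a\to\T/C_{a+1}$ induce maps between these sequences, which have
degree $p$ on the third term. Mapping into $S^E$ and using (T2), we obtain an inverse
system of fiber sequences
\begin{equation}\label{eq:fiber}
\tau_\T(E-H^{p^a})\to\tau_\T(E)\to\tau_{C_a}(E).
\end{equation}
On the right the transition maps are the restrictions.

Fix $m$ and consider the spectra $(S^{E-mH-H^{p^a}})_{h\T}$ as $a$ varies. The
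underlying spheres all have the same dimension and the transition maps have degree
$p$. The composite of two of them is zero on homotopy with coefficients in $\Z/p$.
It is therefore zero on the $E^2$-term of the homotopy orbit spectral sequence with
these coefficients. In a given total degree this spectral sequence has a bounded
number of nonzero terms, independently of $a$. So a sufficiently long composite
vanishes on the corresponding mod $p$ homotopy group of the orbit spectra. It
follows that the homotopy limit over $a$ of their $p$-completions is contractible.
By (T1) and an interchange of limits, $\holim_a\tau_\T(E-H^{p^a})$ is contractible.
Now \eqref{eq:fiber} and (T3) give
$$
\pi_0\tau_\T(E)=\varprojlim_a\ \pi_0^{C_a}(S^{E\oplus\infty H})\otimes\Z_p .
$$

The space $S^{E\oplus\infty H}$ is an unreduced suspension, so it is obtained from
$S^0$ by attaching equivariant cells of positive dimension. Therefore the Burnside
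ring $A(C_a)=\pi_0^{C_a}(S^0)$ maps onto $\pi_0^{C_a}(S^{E\oplus\infty H})$,
compatibly with restriction. Hence $\pi_0\tau_\T(E)$ is a quotient of
$\varprojlim_a(A(C_a)\otimes\Z_p)$.

The group $A(C_a)$ has a basis consisting of the unit $1$ and the orbits $C_a/C_b$
with $b<a$. Restriction to $C_{a-1}$ preserves $1$ and sends $C_a/C_b$ to $p$ copies
of $C_{a-1}/C_b$. Thus the transition maps of the system
$(A(C_a)\otimes\Z_p)/\Z_p\cdot1$ are divisible by $p$, and its limit is zero. We
conclude that $\varprojlim_a(A(C_a)\otimes\Z_p)=\Z_p\cdot1$.
\end{proof}

\end{document}
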